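# Bounding the error of the penalized Langevin algorithm for log-concave targets by two elementary couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Wasserstein-$q$ error bound of Dalalyan, Karagulyan and Riou-Durand for Langevin Monte Carlo with a quadratic penalty. The target density on $\mathbb R^p$ is smooth and log-concave, but need not be strongly log-concave. The discretization error is controlled by a coupling with Newton's equation of motion, and the bias due to the penalty by a single accept–reject step. The proof uses no diffusion process, entropy or transport inequality, and it gives smaller constants. The same couplings also yield the bound for potentials with a Lipschitz Hessian.

## 1. Introduction

Computing a Bayesian estimator usually requires sampling from a density

$$\pi(\theta)\propto e^{-f(\theta)},\qquad \theta\in\mathbb R^p .$$

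When the potential $f$ is convex but not strongly convex, one can add a small quadratic penalty to it and run Langevin Monte Carlo (LMC) on the result. For a penalty $\alpha>0$ and a step-size $h>0$, this gives the algorithm

$$\vartheta_0=0,\qquad \vartheta_{k+1}=(1-\alpha h)\vartheta_k-h\nabla f(\vartheta_k)+\sqrt{2h}\,\xi_{k+1},\tag{$\alpha$-LMC}$$

where the $\xi_k$ are independent standard Gaussian vectors. We write $\nu_K$ for the law of $\vartheta_K$, $|\cdot|$ for the Euclidean norm, and $\mu_r(\nu)=(\int|\theta|^r\,\nu(d\theta))^{1/r}$. We abbreviate $\mu_r(\pi)$ to $\mu_r$.

Our starting point is the main theorem of Dalalyan, Karagulyan and Riou-Durand [8, Theorem 1]. If $f$ is convex, $\nabla f$ is $M$-Lipschitz, $q\in[1,2]$, $\alpha\le M/20$ and $h\le 1/(M+\alpha)$, then

$$W_q(\nu_K,\pi)\le \mu_2(1-\alpha h)^{K/2}+\big(2.1\,hMp/\alpha\big)^{1/2}+\big(C_q\,\alpha\,\mu_2^{q+2}\big)^{1/q}.\tag{1}$$

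The constant $C_q$, defined in (2) below, is dimension-free, and [8] shows that $C_1\le 11$ and $C_2\le 111$. The purpose of this paper is to prove all of this more simply.

Our contributions are:

- A proof of the first two terms of (1) that involves only an ordinary differential equation and the convexity of the square. It replaces $2.1$ by $0.35$.
- A proof that $C_q\le 7^q/2$, by one argument for all $q\in[1,2]$.
- A proof, by the same couplings, of the Hessian-Lipschitz bound [8, Theorem 2].

Section 2 states the assumptions and the bias bound. Section 3 outlines the argument and Section 4 relates it to earlier work. Section 5 contains the error bounds and their proofs, and Section 6 discusses their scope. The bias bound is proved in the appendix.

## 2. Further details on the setting

For $q\ge1$, the Wasserstein distance $W_q(\nu,\nu')$ is the infimum of $\|X-X'\|_{\mathbb L_q}=(\mathbf E|X-X'|^q)^{1/q}$ over all couplings $X\sim\nu$, $X'\sim\nu'$. It is nondecreasing in $q$.

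**Condition 1.** The function $f$ is convex and differentiable, and $\nabla f$ is $M$-Lipschitz.

**Condition 2** (used only in Section 5.2). The function $f$ is twice differentiable, and $\nabla^2f$ is $M_2$-Lipschitz in spectral norm.

Like every log-concave density, $\pi$ has finite moments. Throughout, we set

$$F(\theta)=f(\theta)+\frac\alpha2|\theta|^2,\qquad L=M+\alpha,\qquad \pi_\alpha\propto e^{-F}.$$

Thus $F$ is $\alpha$-strongly convex, $\nabla F$ is $L$-Lipschitz, and $\alpha$-LMC reads $\vartheta_{k+1}=\vartheta_k-h\nabla F(\vartheta_k)+\sqrt{2h}\,\xi_{k+1}$. As in [8], we define

$$C_q=\inf\big\{C:\ W_q^q(\pi,\pi_\alpha)\le C\alpha\,\mu_2(\pi)^{q+2}\ \text{ for all log-concave }\pi\text{ and all }\alpha>0\big\}.\tag{2}$$

The following proposition contains all we need to know about the effect of the penalty.

**Proposition 1.** *For every log-concave density $\pi$, every $\alpha>0$ and every $q\in[1,2]$,*

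$$\mu_2(\pi_\alpha)\le\mu_2,\qquad W_q^q(\pi,\pi_\alpha)\le\frac{7^q}{2}\,\alpha\,\mu_2^{q+2}.$$

*In particular, $C_1\le3.5$ and $C_2\le24.5$.*

## 3. Overview of the proof

As in [8], we pass through the surrogate $\pi_\alpha$:

$$W_q(\nu_K,\pi)\le W_2(\nu_K,\pi_\alpha)+W_q(\pi_\alpha,\pi).\tag{3}$$

For the first term, consider a particle in the potential $F$ with a Gaussian initial velocity, moving for a time $\sqrt{2h}$. The exact motion preserves $\pi_\alpha$, while the motion with the force frozen at its initial value is one LMC step. The new gap between the two chains is a convex combination of the old gap and the displacement of the particle. The displacement is small because the velocity stays standard Gaussian.

For the second term, we draw $X\sim\pi$ and keep it with probability $e^{-\alpha|X|^2/2}$. Otherwise we replace it by a fresh draw from $\pi_\alpha$. The output has law $\pi_\alpha$, and the transport cost is controlled by the fourth moment of $\pi$.

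Apart from standard inequalities and basic properties of $W_q$, we use two classical facts.

- **Liouville's theorem** [1, §16]. If $F$ is $C^2$ with bounded Hessian, the flow of $\dot x=v$, $\dot v=-\nabla F(x)$ is defined for all times and preserves Lebesgue measure on $\mathbb R^{2p}$.
- **Prékopa's theorem** [17]. If $H:\mathbb R\times\mathbb R^n\to[0,\infty)$ is log-concave, then so is $t\mapsto\int H(t,z)\,dz$.

## 4. Prior work

Penalizing the potential goes back to Dalalyan [5]. For the first term of (3), the proof in [8] quotes Durmus, Majewski and Miasojedow [11, Theorem 9], whose argument rests on gradient flows in Wasserstein space. The simplest earlier proof we know of that estimate is due to Dalalyan and Karagulyan [7]. They couple LMC with the stationary Langevin diffusion and combine a Gaussian perturbation lemma, a gradient-step lemma and a smoothing lemma. Their result also has a faster contraction rate and replaces $L$ by an average smoothness constant, which ours does not. Our argument needs neither the diffusion and its invariance nor the three lemmas. It rests on the single pathwise identity (5).

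It is classical that LMC is Hamiltonian Monte Carlo with one leapfrog step [15]. Unadjusted Hamiltonian chains are compared with the exact flow in, for instance, [4, 10, 13]. The matrix convexity inequality that we apply to (5) appears in Pedrotti and Whalley [16], who apply it to a Poisson corrector for the diffusion. They obtain a sharper bias, of order $h$, using spectral calculus. We have not found the use of this inequality along the Hamiltonian flow in the literature. The bias–variance splitting in Section 5.2 follows [6, 12].

For the second term of (3), [8] uses the coupling that keeps the common mass in place [18, Theorem 6.15]. It obtains the constants $11$ and $111$ from two transport-entropy inequalities, one of them from [3], and from a numerically optimized form of Borell's lemma. The bound $\mu_2(\pi_\alpha)\le\mu_2$ is obtained there by differentiating in $\alpha$. Our coupling is a variant of the common-mass coupling, based on von Neumann's rejection method, and it makes these further tools unnecessary. The one-dimensional inequality (9) that we use is classical [2]; see [14] for recent refinements. We include its proof.

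## 5. Precision and computational cost of $\alpha$-LMC

### 5.1 Potentials with a Lipschitz gradient

**Theorem 1.** *Let Condition 1 hold and let $q\in[1,2]$. For all $\alpha>0$, $0<h\le1/L$ and $K\in\mathbb N$,*

$$W_q(\nu_K,\pi)\le\underbrace{\mu_2(1-\alpha h)^{K/2}}_{\text{initialization}}+\underbrace{\Big(\frac{hLp}{3\alpha}\Big)^{1/2}}_{\text{time step}}+\underbrace{\big(C_q\,\alpha\,\mu_2^{q+2}\big)^{1/q}}_{\text{penalty}},$$

*where $C_q$ is given by (2) and satisfies $C_q\le 7^q/2$.*

If $\alpha\le M/20$, then $L/3\le0.35M$, so Theorem 1 implies (1).

Before the proof, we record the cost of reaching the accuracy $\varepsilon\mu_2$, for $\varepsilon\in(0,1]$. With the choices below, the three terms are at most $\varepsilon\mu_2/12$, $\varepsilon\mu_2/\sqrt6$ and $\varepsilon\mu_2/2$. Their sum is less than $\varepsilon\mu_2$.

| | $\alpha$ | $h$ | sufficient $K$ |
|---|---|---|---|
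| $q=1$ | $\varepsilon/(7\mu_2^2)$ | $\varepsilon^3/(14Lp)$ | $196\,L\mu_2^2\,p\,\varepsilon^{-4}\log(12/\varepsilon)$ |
| $q=2$ | $\varepsilon^2/(98\mu_2^2)$ | $\varepsilon^4/(196Lp)$ | $38416\,L\mu_2^2\,p\,\varepsilon^{-6}\log(12/\varepsilon)$ |

Here $L\mu_2^2\le M\mu_2^2+1/7$. The corresponding numerical factors in [8] are $4.3\times10^4$ and $3.6\times10^6$.

**Proof of Theorem 1.** By (3) and Proposition 1, it suffices to show that

$$W_2^2(\nu_K,\pi_\alpha)\le(1-\alpha h)^K\mu_2^2(\pi_\alpha)+\frac{hLp}{3\alpha}.\tag{4}$$

Assume first that $F$ is $C^2$.

*The coupling.* Put $\tau=\sqrt{2h}$, and draw $X_0\sim\pi_\alpha$ independently of the $\xi_k$. Given $X_k$, solve

$$\dot x_t=v_t,\qquad \dot v_t=-\nabla F(x_t),\qquad (x_0,v_0)=(X_k,\xi_{k+1}),$$

and set $X_{k+1}=x_\tau$. The flow preserves Lebesgue measure and the energy $F(x)+|v|^2/2$, so it preserves $\pi_\alpha\otimes\mathcal N(0,I_p)$. By induction on $k$, we have $x_t\sim\pi_\alpha$ and $v_t\sim\mathcal N(0,I_p)$ at every step and for every $t$. In particular,

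$$\|x_t-x_0\|_{\mathbb L_2}\le\int_0^t\|v_s\|_{\mathbb L_2}\,ds=t\sqrt p .$$

*One step.* The measure $\rho(dt)=h^{-1}(\tau-t)\,dt$ is a probability on $[0,\tau]$, and $\int t^2\rho(dt)=h/3$. Taylor's formula gives

$$X_{k+1}=X_k-h\int\nabla F(x_t)\,\rho(dt)+\sqrt{2h}\,\xi_{k+1}.$$

Write $\nabla F(\vartheta_k)-\nabla F(x_t)=A_t(\vartheta_k-x_t)$, where $A_t$ is the average of $\nabla^2F$ on the segment from $x_t$ to $\vartheta_k$. The matrix $A_t$ is symmetric with eigenvalues in $[\alpha,L]$. Subtracting the two updates shows that the gap $\Delta_k=\vartheta_k-X_k$ satisfies

$$\Delta_{k+1}=\int\Big[(I-hA_t)\,\Delta_k+hA_t\,(x_t-x_0)\Big]\rho(dt).\tag{5}$$

In an orthonormal eigenbasis of $A_t$, each coordinate of the bracket has the form $(1-\lambda)u+\lambda u'$ with $\lambda\in[\alpha h,Lh]\subset[0,1]$. Its square is at most $(1-\lambda)u^2+\lambda u'^2\le(1-\alpha h)u^2+Lh\,u'^2$. Summing over the coordinates and applying Jensen's inequality to $\rho$, we get

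$$\mathbf E|\Delta_{k+1}|^2\le(1-\alpha h)\,\mathbf E|\Delta_k|^2+Lh\int pt^2\rho(dt)=(1-\alpha h)\,\mathbf E|\Delta_k|^2+\frac{Lph^2}{3}.$$

Since $\mathbf E|\Delta_0|^2=\mu_2^2(\pi_\alpha)$ and $X_K\sim\pi_\alpha$, iterating this inequality proves (4).

*Removing the $C^2$ assumption.* Let $F^\eta$ be the convolution of $F$ with an even smooth density supported in the ball of radius $\eta$. Then $\alpha I\preceq\nabla^2F^\eta\preceq LI$, so (4) holds for $F^\eta$. As $\eta\to0$, both $F^\eta-F$ and $\nabla F^\eta-\nabla F$ tend to zero uniformly. The first convergence implies that the law proportional to $e^{-F^\eta}$ tends to $\pi_\alpha$ weakly and with its second moment, hence in $W_2$. The second implies that the $K$th iterate, built from the same $\xi_k$, tends uniformly to $\vartheta_K$. Thus (4) passes to the limit. $\blacksquare$

### 5.2 Potentials with a Lipschitz Hessian

This subsection is not needed for Theorem 1. It shows that the same coupling captures the gain from additional smoothness.

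**Theorem 2.** *Let Conditions 1 and 2 hold and let $q\in[1,2]$. For all $\alpha>0$, $0<h\le1/L$ and $K\in\mathbb N$,*

$$W_q(\nu_K,\pi)\le\underbrace{\mu_2(1-\alpha h)^{K}}_{\text{initialization}}+\underbrace{\frac{M_2hp}{6\alpha}+\frac{2L^{3/2}h\sqrt p}{3\alpha}}_{\text{time step}}+\underbrace{\big(C_q\,\alpha\,\mu_2^{q+2}\big)^{1/q}}_{\text{penalty}}.$$

If $\alpha\le M/20$, this implies [8, Theorem 2], with the constants $1/2$ and $2.8$ of that result reduced to $1/6$ and $0.72$.

**Proof of Theorem 2.** We keep the previous coupling and let $\mathbf E_k$ denote conditional expectation given $X_0,\xi_1,\dots,\xi_k$. We have

$$\Delta_{k+1}=(I-hA_0)\Delta_k+D_k,\qquad D_k=h\int\big(\nabla F(x_t)-\nabla F(x_0)\big)\rho(dt).$$

Since $\int t\,\rho(dt)=\tau/3$, the displacement bound gives $\|D_k\|_{\mathbb L_2}\le b:=\frac{\sqrt2}{3}Lh^{3/2}\sqrt p$.

The conditional mean of $D_k$ is of smaller order in $h$. Integration by parts gives $\int|\nabla F|^2d\pi_\alpha=\int\operatorname{tr}(\nabla^2F)\,d\pi_\alpha\le Lp$. Hence

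$$\|x_t-x_0-t\xi_{k+1}\|_{\mathbb L_2}=\Big\|\int_0^t(t-s)\nabla F(x_s)\,ds\Big\|_{\mathbb L_2}\le\frac{t^2}2\sqrt{Lp}.\tag{6}$$

By Condition 2, the vector $\nabla F(x_0+t\xi_{k+1})-\nabla F(x_0)$ lies within $M_2t^2|\xi_{k+1}|^2/2$ of $t\nabla^2F(x_0)\xi_{k+1}$, which has conditional mean zero. Combining this with (6) and integrating against $h\rho$, we obtain

$$\|\mathbf E_kD_k\|_{\mathbb L_2}\le a:=\frac{h^2}{6}\big(M_2p+L^{3/2}\sqrt p\big).$$

Put $r_k=\|\Delta_k\|_{\mathbb L_2}$ and $\gamma=1-\alpha h$. The vector $(I-hA_0)\Delta_k$ is determined by $X_0,\xi_1,\dots,\xi_k$ and has norm at most $\gamma|\Delta_k|$. By orthogonality,

$$r_{k+1}^2\le(\gamma r_k+a)^2+b^2.\tag{7}$$

Let $s_k=\gamma^kr_0+a/(\alpha h)$ and $c=b/\sqrt{\alpha h}$. If $r_k\le s_k+c$, then (7) gives

$$r_{k+1}^2\le(s_{k+1}+\gamma c)^2+(1-\gamma)c^2\le(s_{k+1}+c)^2.$$

By induction, $W_2(\nu_K,\pi_\alpha)\le r_K\le s_K+c$. To conclude, use $L/\sqrt\alpha\le L^{3/2}/\alpha$ and $(1+2\sqrt2)/6\le2/3$, followed by (3) and Proposition 1. $\blacksquare$

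## 6. Discussion

**Kinetic algorithms.** Theorems 3 and 4 of [8] concern two kinetic versions of the algorithm. They are derived there from (3), from the bounds on $W_2(\nu_K,\pi_\alpha)$ in [9, Theorems 2 and 3], and from the two estimates that make up our Proposition 1. Proposition 1 can be substituted directly into those derivations, and it gives $C_q\le7^q/2$ in both. We do not offer new proofs of the two bounds from [9].

**The fourth moment.** The bound used in [8] is $\mu_4^4\le442\,\mu_2^4$. The closing remark of that paper asks for a multivariate constant comparable to the value $49$ quoted there for dimension one. Lemma 1 below gives $36$ in every dimension. We have not tried to optimize it.

## Appendix A. Postponed proofs

### A.1 Proof of Proposition 1

Let $X\sim\pi$, $w(x)=e^{-\alpha|x|^2/2}$ and $z=\mathbf E\,w(X)$, so that $w\pi=z\pi_\alpha$. Since $w$ is a decreasing function of $|x|$,

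$$\big(|X|^2-\mu_2^2\big)\big(w(X)-e^{-\alpha\mu_2^2/2}\big)\le0 .$$

Taking expectations gives $z\mu_2^2(\pi_\alpha)\le z\mu_2^2$, which is the first claim.

Now take $Y\sim\pi_\alpha$ and $U$ uniform on $[0,1]$, with $X,Y,U$ independent. Set $Z=X$ if $U\le w(X)$, and $Z=Y$ otherwise. The density of $Z$ is $w\pi+(1-z)\pi_\alpha=\pi_\alpha$. Using $1-w(x)\le\alpha|x|^2/2$ and then Hölder's inequality, we get

$$W_q^q(\pi,\pi_\alpha)\le\mathbf E|X-Z|^q\le\frac\alpha2\,\mathbf E\big[|X|^2|X-Y|^q\big]\le\frac\alpha2\,\mu_2^{2-q}\,\big\||X|\,|X-Y|\big\|_{\mathbb L_2}^q.\tag{8}$$

By the triangle inequality and independence, the last norm is at most $\mu_4^2+\mu_2\,\mu_2(\pi_\alpha)$. By Lemma 1 and the first claim, this is at most $7\mu_2^2$. Substituting into (8) proves the second claim. $\blacksquare$

### A.2 A technical lemma

**Lemma 1.** *Every log-concave density on $\mathbb R^p$ satisfies $\mu_4^2\le6\mu_2^2$.*

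**Proof.** Let $X,X'$ be independent with density $\pi$, and let $S_j=X_j-X_j'$ be the $j$th coordinate of their difference. For $t\ge0$, symmetry gives

$$G(t):=\mathbf P(|S_j|>t)=2\iint\mathbf 1\{x_j-x_j'>t\}\,\pi(x)\pi(x')\,dx\,dx'.$$

The integrand is log-concave in $(t,x,x')$, so $G$ is log-concave by Prékopa's theorem. Since $G(0)=1$, for $s,t>0$ we have $G(s)\ge G(s+t)^{s/(s+t)}$ and $G(t)\ge G(s+t)^{t/(s+t)}$. Multiplying gives $G(s+t)\le G(s)G(t)$. As $\int_0^us(u-s)\,ds=u^3/6$, it follows that

$$\mathbf ES_j^4=4\int_0^\infty u^3G(u)\,du=24\int_0^\infty\!\!\int_0^\infty st\,G(s+t)\,ds\,dt\le24\Big(\int_0^\infty sG(s)\,ds\Big)^2=6\,(\mathbf ES_j^2)^2.\tag{9}$$

Let $m=\mathbf EX$ and $\sigma^2=\mathbf E|X-m|^2$. Jensen's inequality, Minkowski's inequality and (9) give

$$\|X-m\|_{\mathbb L_4}^2\le\|X-X'\|_{\mathbb L_4}^2=\Big\|\sum_jS_j^2\Big\|_{\mathbb L_2}\le\sqrt6\sum_j\mathbf ES_j^2=\sqrt{24}\,\sigma^2 .$$

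Finally, by the Cauchy–Schwarz inequality,

$$\mu_4^2\le\big(|m|+24^{1/4}\sigma\big)^2\le(1+\sqrt{24})\big(|m|^2+\sigma^2\big)\le6\mu_2^2.\qquad\blacksquare$$
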